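\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\SetKwInOut{Input}{input}

\begin{document}
\title{A short proof that low-rank linear systems\\ can be solved in sublinear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Chia, Lin, and Wang~\cite{CLW18} on low-rank linear systems. Given sampling access to $A\in\bbc^{m\times n}$, one can estimate an entry of $A^+b$, and sample an index according to the squared entries of $A^+b$, in time polylogarithmic in $m$ and $n$. Our sampler draws a small subsystem, solves it, and samples from the solution of the subsystem. This removes two parts of the earlier proofs: rejection sampling, and the bound on cancellation that makes rejection sampling efficient. What remains is one variance computation, applied twice, and the normal equations. The proof covers complex matrices and inconsistent systems, and it needs no sampling access to $b$.
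\end{abstract}

\section{Introduction}

A linear system is specified by a matrix $A\in\bbc^{m\times n}$ and a vector $b\in\bbc^m$, and its minimum-norm least-squares solution is $x=A^+b$. An algorithm that is too fast to print $x$ may still estimate one entry of $x$, or produce an index $j$ with probability close to $|x(j)|^2/\norm{x}^2$. The quantum algorithm of Harrow, Hassidim, and Lloyd~\cite{HHL09} performs the second task for sparse, well-conditioned matrices. Building on Frieze, Kannan, and Vempala~\cite{FKV04} and on Tang~\cite{T19}, Chia, Lin, and Wang~\cite{CLW18} showed that classical algorithms perform both tasks in polylogarithmic time when $A$ has low rank, is well conditioned, and can be sampled. Gily\'en, Lloyd, and Tang~\cite{GLT18} obtained such a result at the same time.

Both papers construct approximate singular vectors of $A$ and control their errors. Later proofs use singular value transformation~\cite{CGL+20,BT24}, leverage scores~\cite{CCH+22}, or stochastic gradient methods~\cite{GST22,SM22,CKR+25}. They give much better running times, and the best dependence on $\norm{A}_F/\norm{A}$ is now known to be nearly tight~\cite{CHKO26}.

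The proofs of the sampling theorem that we know share one plan. They first approximate $x$ by a linear combination of a few rows of $A$. They then show that the terms of this combination do not cancel too much. Finally, they sample from it by Tang's rejection method~\cite{T19}, whose cost depends on the cancellation. The simplest version we know is due to Chen \textit{et al.}~\cite{CKR+25}. It consists of four moment lemmas for a minibatched gradient, an inductive convergence proof, a second analysis of the iteration to bound the cancellation, and the rejection sampler. It treats real, consistent systems and assumes access to column norms. Gily\'en, Song, and Tang~\cite{GST22} handle the general case along similar lines, after first sparsifying $b$.

We observe that the last two steps of the plan can be avoided. The solution of a randomly sampled subsystem is close to a reweighted restriction of $x$ to the sampled columns, and the weights are exactly those of importance sampling. So it is enough to pick one of these columns according to the small solution. The resulting proof has two lemmas. It uses no iteration, no perturbation theory for singular vectors, and no matrix Chernoff bound.

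The ingredients have earlier sources. The subsampling and its variance computation are from~\cite{FKV04}. The closest algorithm is that of Chepurko \textit{et al.}~\cite{CCH+22}, who solve a system on the same kind of submatrix and answer entry queries from it. Our Algorithm~\ref{alg:sub} is essentially theirs without a ridge term. They analyze it through known guarantees for leverage-score sampling, whereas we argue directly from the normal equations, in the manner usual for sketched least squares~\cite{DMM06,S06}. Drawing a sample and then resampling it with importance weights is Rubin's method~\cite{R88}. What we add is the use of the subsystem's own solution as the resampling weights, which we have not seen in this setting, and the short proof that results.

\subsection{Notation, the problem, and main results}

We write $M(i,\cdot)$ and $M(\cdot,j)$ for rows and columns, $M^\dag$ for the conjugate transpose, and $\norm{M}$ and $\norm{M}_F$ for the spectral and Frobenius norms. The Moore--Penrose pseudo-inverse is $M^+$ (written $M^{-1}$ in~\cite{CLW18}). For $M\neq0$, the least nonzero singular value is $\sigma_{\min}(M)=1/\norm{M^+}$, and the condition number is $\kappa(M)=\norm{M}/\sigma_{\min}(M)$. A nonzero vector $v$ defines the distribution $\cD_v(j)=|v(j)|^2/\norm{v}^2$. The total variation distance between distributions $\mu$ and $\nu$ is the maximum of $\mu(J)-\nu(J)$ over sets $J$.

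Throughout, $A\in\bbc^{m\times n}$ has rank $k\ge1$ and condition number $\kappa$, and $x=A^+b$. As in~\cite{CLW18}, the algorithms are given $k$ and $\kappa$; upper bounds suffice. We take $\epsilon\in(0,1)$ and $\delta\in(0,1/2)$. The first theorem concerns queries.

\begin{theorem}\label{thm:query}
Let $A$ and $b$ be given as in Assumption~\ref{asmp}, along with a number $\beta\ge\norm{A^+}\norm{b}$ and an index $j$. There is an algorithm that, with probability at least $1-\delta$, estimates $x(j)$ to additive error $\epsilon$. Its query and time complexity is
\[
O\Bigl(\bigl(1+k\kappa\beta/\epsilon\bigr)^6\,\polylog(m,n)\,\log(1/\delta)\Bigr).
\]
\end{theorem}

The second concerns samples.

\begin{theorem}\label{thm:sample}
Let $A$ and $b\ne0$ be given as in Assumption~\ref{asmp}, along with a number $\gamma>0$ such that $\norm{AA^+b}\ge\gamma\norm{b}$. There is an algorithm that always outputs an index, and whose output distribution is within total variation distance $\epsilon$ of $\cD_x$. Its query and time complexity is
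\[
O\Bigl(\frac{k^6\kappa^{12}}{\gamma^6\epsilon^9}\,\polylog(m,n)\Bigr).
\]
\end{theorem}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item These are Theorems 1 and 2 of~\cite{CLW18}, with two suppressed parameters made explicit. The bound displayed there is $\poly(k,\kappa,\norm{A}_F,1/\epsilon)\,\polylog(m,n)\log(1/\delta)$. The bounds derived in that paper also contain powers of $\norm{b}$ and $1/\norm{A}$, and its Section~5.1 restricts sampling to vectors $b$ whose projection on the column space exceeds a threshold. Our $\beta$ and $\gamma$ play these two roles. One can always take $\beta=\sqrt{k}\,\kappa\norm{b}/\norm{A}_F$. Subsection~\ref{sec:necessary} shows that neither parameter can be dropped.
\item Theorem~\ref{thm:sample} has no failure probability, so it holds for every $\delta$. Each sample uses a fresh subsystem, and repeated runs give independent samples.
\item Neither algorithm samples from $b$. This was shown for positive semidefinite $A$ in~\cite{CLW18}, and for general $A$ in~\cite{GLT18}.
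\item For $\norm{A}=\norm{b}=1$ and constant $\gamma$, our bounds are below the $k^{33}\kappa^{60}/\epsilon^{12}$ of~\cite{CLW18}. They do not match the fastest later algorithms, which also give exact samples from one fixed approximation of $x$.
\end{enumerate}

\subsection{Outline of the proof}

\paragraph{Solving a subsystem.} We keep $p$ rows and $p$ columns of $A$, suitably rescaled. This gives a $p\times p$ matrix $W=RAC^\dag$, where $R$ and $C$ select and rescale coordinates. With good probability, $R$ is nearly an isometry on the column space of $A$, and $C$ is nearly an isometry on that of $A^\dag$. The small system $Wz=Rb$ is then nearly a copy of $Ax=b$, and its solution satisfies $z\approx Cx$. More precisely, $z=Cy$ for a vector $y\approx x$ whose entries we can compute. This answers queries.

\paragraph{Sampling from its solution.} For every set $J$ of columns, the coordinates of $Cx$ that come from $J$ have expected squared norm at most $\sum_{j\in J}|x(j)|^2$. Also $\norm{z}\approx\norm{x}$. Hence a column chosen according to $\cD_z$ lies in $J$ with probability at most $\cD_x(J)+\epsilon$, which is the required bound on total variation distance.

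\section{Sampling assumptions}

We use the following operations on the input.

\begin{assumption}\label{asmp}
Each of the following counts as one query and takes $\polylog(m,n)$ time:
\begin{enumerate}
\item reading $A(i,j)$, $b(i)$, $\norm{A(i,\cdot)}$, $\norm{A}_F$, or $\norm{b}$;
\item drawing a row index $i$ with probability $\norm{A(i,\cdot)}^2/\norm{A}_F^2$;
\item drawing a column index from $\cD_{A(i,\cdot)}$, for a given nonzero row $i$.
\end{enumerate}
\end{assumption}

All of these are available in the model of~\cite{CLW18}, where the binary trees of~\cite{KP17} supply them. As in that paper, arithmetic is exact and has unit cost. In particular, the pseudo-inverse of a $p\times p$ matrix takes $O(p^3)$ operations.

\section{A technical lemma}

Let $M$ be a nonzero matrix with $N$ rows, and put $q_i=\norm{M(i,\cdot)}^2/\norm{M}_F^2$. Draw $i_1,\dots,i_p$ independently from $q$. The corresponding \emph{sampling matrix for $M$} is the $p\times N$ matrix $R$ defined by
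\[
(Rv)(t)=\frac{v(i_t)}{\sqrt{p\,q_{i_t}}},\qquad t=1,\dots,p.
\]

\begin{lemma}\label{lem:var}
Let $M$ have rank $k$, let $\Pi$ be the orthogonal projector onto its column space, and let $R$ be a sampling matrix for $M$.
\begin{enumerate}
\item[(a)] For every fixed $v\in\bbc^N$, we have $\E\norm{Rv}^2\le\norm{v}^2$.
\item[(b)] Fix $\theta>0$ and a subspace $L\subseteq\bbc^N$ of dimension $d$. With probability at least $1-dk\,\kappa(M)^2/(p\theta^2)$,
\[
\norm{\Pi(R^\dag R-I)v}\le\theta\norm{v}\qquad\text{for all }v\in L.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\E\norm{Rv}^2=\sum_{i:\,q_i>0}|v(i)|^2$.

For (b), fix $v$. The vector $M^\dag R^\dag Rv$ is the average of $p$ independent copies of $X=M(i,\cdot)^\dag v(i)/q_i$, where $i$ is drawn from $q$. Rows with $q_i=0$ vanish, so $\E X=M^\dag v$. Also $\E\norm{X}^2\le\norm{M}_F^2\norm{v}^2\le k\norm{M}^2\norm{v}^2$. Since $\norm{\Pi u}\le\norm{M^\dag u}/\sigma_{\min}(M)$ for all $u$,
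\[
\E\norm{\Pi(R^\dag R-I)v}^2\le\frac{\E\norm{X-\E X}^2}{p\,\sigma_{\min}(M)^2}\le\frac{k\,\kappa(M)^2}{p}\norm{v}^2.
\]
Sum this over an orthonormal basis of $L$. The restriction of $\Pi(R^\dag R-I)$ to $L$ thus has expected squared Frobenius norm at most $dk\,\kappa(M)^2/p$. The Frobenius norm bounds the spectral norm, so Markov's inequality gives (b).
\end{proof}

\section{Solving a small subsystem}

Both theorems use the following subroutine.

\begin{algorithm}[ht]
\Input{$A$ and $b$ as in Assumption~\ref{asmp}, and a sample size $p$}
Draw a sampling matrix $R$ for $A$, with indices $i_1,\dots,i_p$, and let $S=RA$\;
Draw a sampling matrix $C$ for $S^\dag$, with indices $j_1,\dots,j_p$, and let $W=SC^\dag$\;
Compute $w=(WW^\dag)^+Rb$ and $z=W^\dag w$, and let $y=S^\dag w$\;
\caption{Solving a random subsystem\label{alg:sub}}
\end{algorithm}

The large objects $R,S,C,y$ are never written out. Every row of $S$ has squared norm $\norm{A}_F^2/p$, so step~2 must draw column $j$ with probability
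\[
\frac{\norm{S(\cdot,j)}^2}{\norm{S}_F^2}=\frac1p\sum_{t=1}^p\cD_{A(i_t,\cdot)}(j).
\]
To do so, choose $t$ uniformly and draw from $\cD_{A(i_t,\cdot)}$. Evaluating this probability takes $O(p)$ queries. Hence the algorithm makes $O(p^2)$ queries and $O(p^3)$ arithmetic operations. Any entry of $y$ then costs $O(p)$ more of each.

Let $\cU$ and $\cV$ be the column spaces of $A$ and $A^\dag$, with orthogonal projectors $\Pi_\cU=AA^+$ and $\Pi_\cV=A^+A$. From $W^+=W^\dag(WW^\dag)^+$ and $W^\dag=CS^\dag=CA^\dag R^\dag$, we have
\[
z=W^+Rb,\qquad z=Cy,\qquad x,y\in\cV.
\]

\begin{lemma}\label{lem:main}
Let $0<\theta\le1/2$ and $\beta\ge\norm{A^+}\norm{b}$. With probability at least $1-5k^2\kappa^2/(p\theta^2)$, we have $\norm{y-x}\le6\theta\beta$ and
\begin{equation}\label{eq:iso}
(1-\theta)\norm{v}^2\le\norm{Cv}^2\le(1+\theta)\norm{v}^2\qquad\text{for all }v\in\cV.
\end{equation}
\end{lemma}

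\begin{proof}
Apply Lemma~\ref{lem:var}(b) to $A$, with $d\le k+1\le2k$. Except with probability $2k^2\kappa^2/(p\theta^2)$,
\begin{equation}\label{eq:rows}
\norm{\Pi_\cU(R^\dag R-I)u}\le\theta\norm{u}\qquad\text{for all }u\in\cU+\bbc b.
\end{equation}
For $u=Av$, taking the inner product with $u$ gives $\frac12\norm{Av}^2\le\norm{Sv}^2\le\frac32\norm{Av}^2$. So $S$ and $A$ have the same kernel, $S^\dag$ has column space $\cV$, and $\kappa(S^\dag)^2\le3\kappa^2$. Fix such an $R$ and apply Lemma~\ref{lem:var}(b) to $S^\dag$. Except with probability $3k^2\kappa^2/(p\theta^2)$,
\begin{equation}\label{eq:cols}
\norm{\Pi_\cV(C^\dag C-I)v}\le\theta\norm{v}\qquad\text{for all }v\in\cV.
\end{equation}
Taking the inner product with $v$ gives~\eqref{eq:iso}. In particular, $C$ is injective on $\cV$.

Assume \eqref{eq:rows} and \eqref{eq:cols}, and let $r=AC^\dag z-b\in\cU+\bbc b$. The normal equations of the small system, $W^\dag(Wz-Rb)=0$, say that $CA^\dag R^\dag Rr=0$. By injectivity, $A^\dag R^\dag Rr=0$, that is, $\Pi_\cU R^\dag Rr=0$. The vectors $r$ and $-b$ have the same component orthogonal to $\cU$, so \eqref{eq:rows} gives
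\[
\norm{\Pi_\cU r}\le\theta\norm{r}\le\theta\bigl(\norm{\Pi_\cU r}+\norm{b}\bigr).
\]
Thus $\norm{\Pi_\cU r}\le2\theta\norm{b}$, and $\norm{A^+r}=\norm{A^+\Pi_\cU r}\le2\theta\beta$. On the other hand, $z=Cy$ and $y\in\cV$ give
\[
A^+r=\Pi_\cV C^\dag Cy-x=(y-x)+\Pi_\cV(C^\dag C-I)y.
\]
By \eqref{eq:cols} and $\norm{x}\le\beta$,
\[
\norm{y-x}\le2\theta\beta+\theta\norm{y}\le3\theta\beta+\theta\norm{y-x}.
\]
Since $\theta\le1/2$, we conclude that $\norm{y-x}\le6\theta\beta$.
\end{proof}

\section{The algorithms and proofs of the main theorems}

The query algorithm reads an entry of $y$ and takes a median over independent runs.

\begin{proof}[Proof of Theorem~\ref{thm:query}]
If $\beta\le\epsilon$, output $0$. Otherwise put $\theta=\epsilon/(9\beta)$ and $p=\lceil20k^2\kappa^2/\theta^2\rceil$. By Lemma~\ref{lem:main}, a run of Algorithm~\ref{alg:sub} satisfies $|y(j)-x(j)|\le2\epsilon/3$ with probability at least $3/4$. Make $\lceil8\ln(1/\delta)\rceil$ independent runs. By Hoeffding's inequality, with probability at least $1-\delta$ more than half of them satisfy this bound. Take the medians of the real and imaginary parts of the values $y(j)$ separately. The error is then at most $\sqrt2\cdot2\epsilon/3<\epsilon$. Each run costs $O(p^3\,\polylog(m,n))$, which gives the stated complexity.
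\end{proof}

The sampling algorithm uses only the small solution $z$.

\begin{algorithm}[ht]
\Input{$A$ and $b$ as in Assumption~\ref{asmp}, and a sample size $p$}
Run Algorithm~\ref{alg:sub} to obtain $j_1,\dots,j_p$ and $z\in\bbc^p$\;
Draw $t$ from $\cD_z$ (take $t=1$ if $z=0$) and output $j_t$\;
\caption{Sampling from $A^+b$\label{alg:sample}}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Put $\alpha=\epsilon/9$ and $\theta=\alpha\gamma/(6\kappa)$, so that $\theta\le\alpha$. Run Algorithm~\ref{alg:sample} with
\[
p=\Bigl\lceil\frac{5k^2\kappa^2}{\alpha\theta^2}\Bigr\rceil=O\Bigl(\frac{k^2\kappa^4}{\gamma^2\epsilon^3}\Bigr).
\]
The cost is $O(p^3\,\polylog(m,n))$, as stated.

Scaling $b$ changes neither $\cD_x$ nor the output distribution, so assume $\norm{x}=1$. Then $\gamma\norm{b}\le\norm{Ax}\le\norm{A}$, and Lemma~\ref{lem:main} applies with $\beta=\kappa/\gamma$. Hence there is an event $G$, of probability at least $1-\alpha$, on which $\norm{y-x}\le\alpha$ and \eqref{eq:iso} holds. Since $z=Cy$, on $G$ we have
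\begin{equation}\label{eq:z}
\norm{z-Cx}\le2\alpha\qquad\text{and}\qquad\norm{z}^2\ge(1-\theta)(1-\alpha)^2\ge1-3\alpha.
\end{equation}

Fix $J\subseteq\{1,\dots,n\}$. Let $x_J$ be $x$ with the entries outside $J$ set to zero, and let $z_J$ be $z$ with the entries $t$ such that $j_t\notin J$ set to zero. Then $z_J-Cx_J$ is obtained from $z-Cx$ by setting entries to zero. Let $\pi\le1$ be the probability that the output lies in $J$, given the indices drawn by Algorithm~\ref{alg:sub}. On $G$ we have $\pi=\norm{z_J}^2/\norm{z}^2$, so \eqref{eq:z} gives
\[
\pi=\norm{z_J}^2+\pi\,(1-\norm{z}^2)\le\bigl(\norm{Cx_J}+2\alpha\bigr)^2+3\alpha.
\]
Lemma~\ref{lem:var}(a), applied for each fixed $R$, gives $\E\norm{Cx_J}^2\le\norm{x_J}^2=\cD_x(J)$, and hence $\E\norm{Cx_J}\le1$. These expectations are over all outcomes, in $G$ or not. Therefore
\begin{align*}
\Pr[\text{output}\in J]&\le\Pr[\text{not }G]+\E\bigl[(\norm{Cx_J}+2\alpha)^2\bigr]+3\alpha\\
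&\le\cD_x(J)+8\alpha+4\alpha^2\le\cD_x(J)+\epsilon.
\end{align*}
As $J$ was arbitrary, the total variation distance is at most $\epsilon$.
\end{proof}

\subsection{When \texorpdfstring{$b$}{b} is long or nearly orthogonal to the column space of \texorpdfstring{$A$}{A}}
\label{sec:necessary}

This subsection is not needed for the proofs above. It confirms that any correct form of the two theorems must account for $\beta$ and $\gamma$. Montanaro and Shao~\cite{MS22} also observed that the overlap affects the complexity.

\begin{claim}
There are inputs with $k=2$, $\kappa=1$, and $\norm{A}_F=\sqrt2$ on which either task, with $\epsilon=\delta=1/10$, requires $\Omega(m)$ queries, even if samples from $\cD_b$ are available.
\end{claim}

\begin{proof}
Let $m=2h$ with $h$ even. Let the two columns of $A$ be the indicator vectors of the first and second halves of $\{1,\dots,m\}$, divided by $\sqrt h$. Let $b(i)=(-1)^i\sqrt h$, except that the sign is reversed at one uniformly random position $i_0$. Then $x=A^\dag b$ is $(\pm2,0)$ or $(0,\pm2)$, according to the half that contains $i_0$. An algorithm for either task therefore identifies this half with probability at least $4/5$.

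Only the entries of $b$ depend on $i_0$; the matrix $A$, the norm $\norm{b}$, and the distribution $\cD_b$ do not. Fix all the randomness of an algorithm that makes at most $Q$ queries, and run it with no sign reversed. Unless $i_0$ is one of the positions it reads, it gives the same answer on the true input. So it identifies the half with probability at most $1/2+Q/m$, and $Q\ge3m/10$.
\end{proof}

\end{document}
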